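\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\Mat}{\textnormal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}

\title[The relative Howe-Moore property]{The relative Howe-Moore property for linear groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Cluckers, Cornulier, Louvet, Tessera and Valette determined the normal subgroups of a real or $p$-adic linear group for which the relative Howe-Moore property holds. We give a short proof of their theorem, which treats $\R$ and $\Q_p$ together. In one direction, Mautner's lemma replaces Mackey theory and oscillatory integrals. In the other, linear algebra replaces the structure theory of locally compact groups.
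\end{abstract}

\maketitle

\section{Introduction}

A unitary representation is called $C_0$ when all its coefficients tend to $0$ at infinity. Let $\K$ be $\R$ or $\Q_p$, and let $\mathcal{S}$ be a simple algebraic $\K$-group; here \emph{simple} means connected and almost $\K$-simple, so a finite center is allowed. Write $S=\mathcal{S}(\K)$, and $S^+$ for the subgroup generated by the unipotent elements of $S$. Howe and Moore \cite{HM} proved that a unitary representation of $S^+$ is $C_0$ as soon as it fixes no non-zero vector. The following relative notion was introduced in \cite{CCLTV}.

\begin{Def}
A pair $(G,N)$, consisting of a locally compact group and a closed subgroup, has the \emph{relative Howe-Moore property} if $\pi|_N$ is $C_0$ for each unitary representation $\pi$ of $G$ with no non-zero $N$-fixed vector.
\end{Def}

We give a new proof of the main result of that paper.

\begin{Thm}[{\cite[Theorem 1.4]{CCLTV}}]\label{main}
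Consider a closed subgroup $G$ of $\GL_n(\K)$ and a closed, non-compact, normal subgroup $N$ of $G$. The relative Howe-Moore property holds for $(G,N)$ exactly in the following two cases.
\begin{itemize}
\item[(1)] $N\simeq\K^d$ for some $d\ge1$, and every open subgroup of $G$ acts irreducibly and non-trivially on $N$ by conjugation.
\item[(2)] $N\simeq S^+$ for some simple algebraic $\K$-group $\mathcal{S}$.
\end{itemize}
\end{Thm}

The only earlier proof we know is the original one. There, the sufficiency of (1) rests on direct integrals, Mackey theory, local closedness of orbits, and estimates of Stein and Cluckers for real and $p$-adic oscillatory integrals. Necessity is proved separately over $\R$ and $\Q_p$, by studying groups whose proper closed characteristic subgroups are compact. It uses the Tits alternative and theorems of Caprace-Monod, Platonov and Hall-Kulatilaka.

None of these tools is needed below. For the sufficiency of (1), we apply Mautner's lemma twice to a weak limit $\eta$ of vectors $\pi(v_i)\xi$, with $v_i\to\infty$ in $N$. The first application shows that some line of $N$ fixes $\eta$. The second shows that the union of these lines is stable under the Lie algebra of $G$, and so is all of $N$. For necessity, the main observation is that in a finite-dimensional representation of $G$, every bounded $N$-orbit is a point.

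Mautner's lemma \cite{Mau} goes back to Segal and von Neumann; see \cite{BG} for its history. Applying it to weak limits is the method of \cite{HM}, and later of \cite{Cio,BG}, for simple groups. Its consequences for fixed vectors in general real and $p$-adic Lie groups were studied by Moore \cite{Moo} and Wang \cite{Wan}, and our second application is of that kind. Tessera and Valette \cite[\S4]{TV} also use the action of the Lie algebra on a normal vector subgroup, for a related problem on length functions.

\medskip

Section \ref{sec:2} draws three consequences from the relative Howe-Moore property. Section \ref{sec:3} shows that (1) and (2) are sufficient, and Section \ref{sec:4} that one of them is necessary. No result of \cite{CCLTV} is assumed. The Howe-Moore theorem, which is quoted there, is also proved here, since it follows quickly from the same lemma.

\medskip

\noindent{\bf Background.} We use basic Lie theory over $\K$ \cite{Bou}. A closed subgroup $H$ of $\GL_n(\K)$ is a Lie group. Its Lie algebra $\fh$ consists of the $X\in\Mat_n(\K)$ such that $\exp(tX)\in H$ for all small $t\in\K$, and $\exp$ is a local homeomorphism from $(\fh,0)$ to $(H,1)$. Continuous homomorphisms are analytic, and the Lie algebra of the kernel is the kernel of the differential. We also use two standard facts about algebraic groups.
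\begin{itemize}
\item[(A)] A simple Lie subalgebra of $\Mat_n(\K)$ is the Lie algebra of a unique connected algebraic $\K$-subgroup of $\GL_n$, and this subgroup is simple \cite[\S7]{Bor}.
\item[(B)] If $\mathcal{S}$ is simple and $S$ is not compact, then $S^+$ is open of finite index in $S$. It is generated by the $\K$-points of the unipotent radicals of any two opposite proper parabolic $\K$-subgroups (\cite[\S6]{BT}; see also \cite[I.1.5, I.2.3]{Mar}).
\end{itemize}

\section{Constraints on the normal subgroup}\label{sec:2}

In this section $G$ is any locally compact group, $N$ is a closed, non-compact, normal subgroup, and $(G,N)$ has the relative Howe-Moore property. Our goal is Proposition \ref{three}, which contains all we shall need from this assumption.

\begin{Lem}\label{test}
Let $U$ be an open subgroup of $G$, and $M$ a closed non-compact subgroup of $U\cap N$. Let $\sigma$ be a unitary representation of $U$ on $\HH\neq\{0\}$, in which all $M$-orbits are relatively compact for the norm topology. Then $N\subset U$, and $\sigma$ is trivial on $N$.
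\end{Lem}

\begin{proof}
Let $\pi$ be the representation of $G$ induced from $\sigma$. Its space is the orthogonal sum of the $\pi(g)\HH$, for $gU\in G/U$. Let $P$ be the orthogonal projection onto the $N$-fixed vectors. As $N$ is normal, $\ker P$ is $G$-invariant, hence $C_0$ as a representation of $N$. So $\pi(x)\xi\to P\xi$ weakly, as $x\to\infty$ in $N$. If $\xi\in\HH$ and $x\to\infty$ in $M$, the convergence holds in norm by compactness. Therefore $\|P\xi\|=\|\xi\|$, i.e.\ $P\xi=\xi$. Thus $N$ fixes $\HH$ pointwise. Since $\pi(g)\HH\perp\HH$ for $g\notin U$, we also get $N\subset U$.
\end{proof}

\begin{Prop}\label{three}
The following statements hold.
\begin{itemize}
\item[(a)] A closed non-compact subgroup $M$ of $N$, whose normalizer in $G$ is open, is equal to $N$.
\item[(b)] In a continuous representation of $G$ on a finite-dimensional $\K$-vector space, every vector with bounded $N$-orbit is $N$-fixed.
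\item[(c)] If $U$ is an open subgroup of $G$ containing $N$, then $[U,N]$ is dense in $N$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) Apply Lemma \ref{test} to the normalizer $U$ of $M$, acting on $L^2(U/M)$. This representation has kernel $M$.

(b) The vectors with bounded $N$-orbit form a subspace $E$, which is $G$-invariant as $N$ is normal. The image of $N$ in $\GL(E)$ is a bounded subgroup, so it has compact closure in $\GL(E)$. Apply Lemma \ref{test}, with $U=G$ and $M=N$, to the action of $G$ by left translations on $L^2(\GL(E))$. The regular representation of $\GL(E)$ being faithful, $N$ acts trivially on $E$.

(c) Set $L=\overline{[U,N]}$. By Schur's lemma, $N$ acts by scalars in each irreducible unitary representation of $U/L$. By Lemma \ref{test} with $M=N$, it acts trivially. These representations separate the points of $U/L$ (Gelfand-Raikov), so $N=L$.
\end{proof}

Statements (a) and (c) are variants of \cite[Lemma 2.1, Propositions 2.7, 3.1 and 3.2]{CCLTV}. The use of a regular representation to test a homomorphism, as in (b), is due to Zimmer; see \cite[\S1]{BG}.

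\section{Vanishing of coefficients}\label{sec:3}

We now prove that each of the conditions in Theorem \ref{main} is sufficient. Bounded sequences in a Hilbert space have weakly convergent subsequences. So it is enough to check, for every unitary representation $\pi$ of $G$, that
\begin{equation}\label{goal}
\text{if $x_i\to\infty$ in $N$ and $\pi(x_i)\xi\to\eta$ weakly, then $N$ fixes $\eta$.}\tag{$*$}
\end{equation}
We use Mautner's lemma in the following form.

\begin{Lem}\label{mautner}
Let $(a_i)$, $(b_i)$, $(g_i)$ be sequences in $G$ such that $g_i\to1$ and $a_ig_ib_i^{-1}\to h$. If $\pi(a_i)\xi$ and $\pi(b_i)\xi$ both converge weakly to $\eta$, then $h$ fixes $\eta$.
\end{Lem}

\begin{proof}
Set $h_i=a_ig_ib_i^{-1}$. For every vector $\zeta$,
$$\langle\pi(a_i)\pi(g_i)\xi\,|\,\zeta\rangle=\langle\pi(b_i)\xi\,|\,\pi(h_i^{-1})\zeta\rangle.$$
As $\pi(g_i)\xi\to\xi$ and $\pi(h_i^{-1})\zeta\to\pi(h^{-1})\zeta$ in norm, we get $\langle\eta|\zeta\rangle=\langle\pi(h)\eta|\zeta\rangle$ in the limit.
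\end{proof}

In particular the lemma applies, with $\xi=\eta$, whenever the $a_i$ and $b_i$ fix $\eta$.

\subsection{Vector groups}

\begin{Thm}\label{vector}
In Case (1) of Theorem \ref{main}, the pair $(G,N)$ has the relative Howe-Moore property.
\end{Thm}

\begin{proof}
Write $N=\K^d$ additively. The conjugation action $\rho$ of $G$ on $N$ is $\K$-linear, since $\Q$ is dense in $\K$. Denote the derived action of the Lie algebra $\fg$ by $(X,v)\mapsto Xv$. The exponentials of small elements of $\fg$ generate an open subgroup, so $\fg$ acts irreducibly and non-trivially on $N$. The vectors killed by $\fg$ form a proper invariant subspace, so $\fg u\ne\{0\}$ for all $u\neq0$.

\medskip
\noindent{\bf Claim:} Let $v_i\in N$ and $t_i\in\K^*$ satisfy $t_i\to0$ and $t_iv_i\to u$. If $\pi(v_i)\xi\to\eta$ weakly, then $Xu$ fixes $\eta$ for every $X\in\fg$.
\medskip

Indeed, set $g_i=\exp(-t_iX)$ for large $i$. Then $g_i\to1$, and the commutator $v_ig_iv_i^{-1}g_i^{-1}$ is the vector
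$$v_i-\rho(g_i)v_i=\frac{1-\rho(g_i)}{t_i}\,(t_iv_i),$$
which tends to $Xu$. So $v_ig_iv_i^{-1}\to Xu$ in $G$, and Lemma \ref{mautner}, with $a_i=b_i=v_i$, gives the claim.

Now let $x_i,\xi,\eta$ be as in \eqref{goal}, and consider the linear subspace
$$W=\{w\in N:\ \pi(sw)\eta=\eta\text{ for all }s\in\K\}.$$
Let $t_i$ be the inverse of a coordinate of $x_i$ of largest absolute value. Then $t_i\to0$ and, along a subsequence, $t_ix_i\to u\ne0$. By the claim $\fg u\subset W$, so $W\neq\{0\}$. Next, for $w\in W$, apply the claim with $v_i=t_i^{-1}w$ and $\xi=\eta$: it gives $\fg w\subset W$. By irreducibility $W=N$, which proves \eqref{goal}.
\end{proof}

\subsection{Simple groups}

By restricting representations to $N$, Case (2) reduces to the classical theorem below. The proof is a variant of the usual reduction to $\SL_2$, and is included for completeness.

\begin{Thm}[Howe-Moore \cite{HM}]\label{simple}
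If $\mathcal{S}\subset\GL_m$ is simple and $S$ is not compact, then $(S^+,S^+)$ has the relative Howe-Moore property.
\end{Thm}

\begin{proof}
Let $x_i,\xi,\eta$ be as in \eqref{goal}, with $G=N=S^+$. The adjoint morphism $\mathcal{S}\to\SL(\fs)$ is finite, hence proper on $\K$-points. So $(x_iXx_i^{-1})$ is unbounded for some $X\in\fs$. Along a subsequence, there are $t_i\to0$ such that $t_ix_iXx_i^{-1}\to Y\neq0$. Considering characteristic polynomials, we see that $Y$ is nilpotent. For $s\in\K$ we have
$$x_i\exp(st_iX)x_i^{-1}\to\exp(sY).$$
(Over $\Q_p$, note that $\exp$ is defined and continuous near $sY$, as $sY$ has conjugates arbitrarily close to $0$.) By Lemma \ref{mautner}, $\exp(sY)$ fixes $\eta$.

The Jacobson-Morozov theorem provides a $\K$-homomorphism $f:\SL_2\to\mathcal{S}$ mapping $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ to $\exp(sY)$. It maps $\SL_2(\K)$, which is generated by unipotents, into $S^+$. For $c,t\in\K^*$,
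$$\begin{pmatrix}1&(c-1)/t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}1&(c^{-1}-1)/t\\0&1\end{pmatrix}=\begin{pmatrix}c&0\\t&c^{-1}\end{pmatrix}.$$
Letting $t\to0$, Lemma \ref{mautner} shows that $\lambda(c)=f(\operatorname{diag}(c,c^{-1}))$ fixes $\eta$.

The non-trivial cocharacter $\lambda$ defines two opposite proper parabolic $\K$-subgroups. If $h\in S$ lies in the unipotent radical of either one, then $g_i=a^{-i}ha^{i}\to1$ for a suitable $a=\lambda(c)$. By Lemma \ref{mautner} with $a_i=b_i=a^i$, the element $h$ fixes $\eta$. By (B), these elements generate $S^+$.
\end{proof}

\section{The relative Howe-Moore property for linear groups}\label{sec:4}

It remains to prove necessity in Theorem \ref{main}. Let $G$ and $N$ be as in that theorem, with Lie algebras $\fg$ and $\fn$, and assume that $(G,N)$ has the relative Howe-Moore property. The letters (a), (b), (c) refer to Proposition \ref{three}.

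\begin{Prop}\label{ab}
If $N$ is abelian, then Case (1) holds.
\end{Prop}

\begin{proof}
Put $N$ in triangular form over a finite extension of $\K$. The diagonal entries are continuous characters $\chi_1,\dots,\chi_n$ of $N$. They are the composition factors of the natural $N$-module, so $G$ permutes them. The subgroup $U$ fixing each of them contains $N$, and is closed of finite index, hence open. The $\chi_j$ are trivial on $[U,N]$, hence on $N$ by (c). So $N$ is unipotent.

The logarithm therefore identifies $N$, as a topological group with a $G$-action, with a closed additive subgroup $V$ of $\Mat_n(\K)$. For each integer $k\geq1$, the subgroup $kV$ is closed, non-compact and $G$-invariant, so $kV=V$ by (a). Thus $V$ is a closed $\Q$-subspace, hence a $\K$-subspace.

Let $H$ be an open subgroup of $G$. By (a), every non-zero $H$-invariant subspace of $V$ equals $V$. By (c) applied to $HN$, the action of $H$ is non-trivial.
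\end{proof}

\begin{Prop}\label{nonab}
If $N$ is not abelian, then Case (2) holds.
\end{Prop}

\begin{proof}
Let $\fz$ be the space of elements of $\fn$ commuting with $N$. It is a $G$-invariant central ideal of $\fn$. Applying (b) to the conjugation action on $\Mat_n(\K)$, we see that every element of $N$ with bounded conjugacy class in $N$ is central. This has three consequences.
\begin{itemize}
\item[(i)] \emph{A proper closed normal subgroup of $N$, with open normalizer in $G$, is central in $N$.} Indeed, it is compact by (a).
\item[(ii)] \emph{$[N,N]$ is dense in $N$.} Otherwise its closure $C$ is compact by (a). The conjugacy class of any $x\in N$ lies in $Cx$, so $N$ would be abelian.
\item[(iii)] \emph{If $X\in\fg$ and $xXx^{-1}-X\in\fz$ for all $x\in N$, then $X$ commutes with $N$.} Indeed, as in Gr\"un's lemma, $x\mapsto xXx^{-1}-X$ is then a continuous homomorphism $N\to\fz$, and it vanishes by (ii).
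\end{itemize}

\medskip
\noindent{\bf Claim 1:} $\fn\neq\fz$.
\medskip

Suppose that $\fn=\fz$. Since $N$ is normal, $xXx^{-1}-X\in\fn$ for all $X\in\fg$ and $x\in N$. By (iii), $\fg$ commutes with $N$, so the centralizer of $N$ in $G$ is open. By (a), all closed abelian subgroups of $N$ are then compact. Hence the eigenvalues of the elements of $N$ have absolute value $1$, and the trace is bounded on $N$.

We conclude with Burnside's trace argument. Let $A\subset\Mat_n(\K)$ be the algebra spanned by $N$, and consider its $G$-invariant two-sided ideal
$$J=\{a\in A:\ \tr(ay)=0\text{ for all }y\in N\}.$$
The forms $a\mapsto\tr(ay)$, for $y\in N$, span the dual of $A/J$. So the image of $N$ in $A/J$ is bounded. By (b), applied to the conjugation action of $G$ on $A/J$, this image is an abelian group; by (ii) it is trivial. Thus every $x\in N$ satisfies $x-1\in J$, so that $\tr((x-1)^k)=0$ for all $k\ge1$, and $x$ is unipotent. A group of unipotent matrices is nilpotent (Kolchin), and this contradicts (ii).

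\medskip
\noindent{\bf Claim 2:} The Lie algebra $\fn/\fz$ is simple.
\medskip

Let $\fa$ be a non-zero ideal of $\fn/\fz$ having finitely many images under $G$. Its stabilizer $U$ is closed of finite index, hence open, and $U\cap N=N$ by (a). The kernel $M$ of the action of $N$ on $\fa$ is normal in $U$, and $M\neq N$ by (iii). By (i), $M$ is central in $N$, so its Lie algebra lies in $\fz$. This means that $\fa$ has zero centralizer in $\fn/\fz$.

If the radical of $\fn/\fz$ were non-zero, the last non-zero term of its derived series would be such an ideal $\fa$, and would centralize itself. So $\fn/\fz$ is semisimple, and it is non-zero by Claim 1. Taking for $\fa$ one of its finitely many simple factors, we see that there is no other factor. This proves the claim.

\medskip

We finish as in \cite[Proposition 6.5]{CCLTV}. By Levi's theorem, $\fn=\fs\oplus\fz$, where $\fs=[\fn,\fn]$ is simple. Let $\mathcal{S}$ be the algebraic group attached to $\fs$ by (A). By uniqueness, $G$ normalizes $\mathcal{S}$, hence also $S$ and $S^+$. The group $N\cap S$ has Lie algebra $\fs$, so it is non-abelian and open in $S$. By (i) it equals $N$. So $N$ is a non-compact open subgroup of $S$.

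By (B), $N\cap S^+$ has finite index in $N$, so it is not compact. It is closed and normal in $G$, so it equals $N$ by (a). It is also open in $S^+$. By Theorem \ref{simple}, we may apply (a) to the pair $(S^+,S^+)$, and we get $N\cap S^+=S^+$. Therefore $N=S^+$.
\end{proof}

Together, Theorems \ref{vector} and \ref{simple} and Propositions \ref{ab} and \ref{nonab} prove Theorem \ref{main}.

\begin{thebibliography}{CCLTV}

\bibitem[BG]{BG} U. Bader and T. Gelander, \emph{Equicontinuous actions of semisimple groups}, Groups Geom. Dyn. 11 (2017); arXiv:1408.4217.

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd edition, Springer, 1991.

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973), 499--571.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres I, III et VIII, Hermann, 1971--1975.

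\bibitem[Cio]{Cio} C. Ciobotaru, \emph{A unified proof of the Howe-Moore property}, J. Lie Theory 25 (2015); arXiv:1403.0223.

\bibitem[CCLTV]{CCLTV} R. Cluckers, Y. Cornulier, N. Louvet, R. Tessera and A. Valette, \emph{The Howe-Moore property for real and $p$-adic groups}, Math. Scand. 109 (2011), 201--224. Numbering as in arXiv:1003.1484.

\bibitem[HM]{HM} R. Howe and C. C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mau]{Mau} F. I. Mautner, \emph{Geodesic flows on symmetric Riemann spaces}, Ann. of Math. 65 (1957), 416--431.

\bibitem[Moo]{Moo} C. C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. 86 (1980), 155--169.

\bibitem[TV]{TV} R. Tessera and A. Valette, \emph{Locally compact groups with every isometric action bounded or proper}, with an appendix by C. Ciobotaru, arXiv:1705.00854.

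\bibitem[Wan]{Wan} S. P. Wang, \emph{The Mautner phenomenon for $p$-adic Lie groups}, Math. Z. 185 (1984).

\end{thebibliography}

\end{document}
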